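\documentclass[11pt]{amsart}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Min}{Min}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ma}{\widetilde\alpha}
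\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\eps}{\varepsilon}

\title[Minimal exponents of configuration hypersurfaces]{Minimal exponents of\\ configuration hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Configuration, matroid, Symanzik, Kirchhoff, square-free, minimal exponent, Bernstein--Sato polynomial, log canonical threshold, pure spinor}
\subjclass[2020]{Primary 14B05, 14F10; Secondary 05B35, 14N20, 81Q30}

\begin{document}

\begin{abstract}
Irreducible configuration polynomials, among them Kirchhoff and Symanzik polynomials, are known to have rational singularities. A finer measure of these singularities is the minimal exponent, which records the largest nontrivial root of the Bernstein--Sato polynomial.

We determine the minimal exponent of every configuration polynomial. It depends only on the matroid. In rank at least two, it is the smaller of $3/2$ and the least total weight of a nested family of hyperplanes that fractionally covers the bases.

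The proof rests on a structure theorem for arbitrary square-free polynomials: below $3/2$, their minimal exponents are computed by weightings that are built along a tree on the set of variables. The constant $3/2$ is optimal. As a further consequence, we bound the minimal exponent of a square-free polynomial from below in terms of its distance to the products of polynomials in disjoint variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In parametric form, a dimensionally regularized Feynman integral involves complex powers of the Symanzik polynomials of a graph. The behavior of these powers is controlled by the singularities of the graph hypersurface. Bloch, Esnault and Kreimer~\cite{BEK06} placed such hypersurfaces in a linear-algebraic setting. To an $r$-dimensional subspace $W\subseteq\CC^E$, with matroid $\M$ and Pl\"ucker coordinates $c_B$, they attached the \emph{configuration polynomial}
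\[
\psi_W=\sum_{B\in\cB_\M}c_B^2\prod_{i\in B}x_i,
\]
where $\cB_\M$ is the set of bases. The cycle and cut spaces of a graph give its first Symanzik polynomial and its Kirchhoff polynomial.

For connected $\M$ of rank $r\ge2$, the qualitative picture is well understood. The singular locus of $\psi_W$ is a corank locus~\cite{Pat10} of codimension three~\cite{DSW21}. Bath and Walther~\cite{BW24} proved that the singularities are rational. Bath, Musta\c t\u a and Walther~\cite{BMW24} extended this to all irreducible square-free polynomials, a statement that also follows from work of Brion~\cite{Bri03}. Most recently, Bath, Denham, Schulze and Walther~\cite{BDSW26} constructed a combinatorial resolution of the hypersurface.

The quantitative picture is governed by the \emph{minimal exponent} $\ma(\psi_W)$, the negative of the largest root of $b(s)/(s+1)$, where $b(s)$ is the Bernstein--Sato polynomial. The results above place it in the interval $(1,3/2]$. Bath and Walther~\cite{BW24} posed the problem of determining the minimal exponent of matroid basis polynomials, which for graphs are the Kirchhoff and first Symanzik polynomials. In \cite[\S3.7]{BDSW26}, one graph with five edges is treated by computer. The resolution constructed there is not a log resolution of the hypersurface in its ambient space, and it does not yield the minimal exponent.

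Our main result computes it for every configuration. Let $\cB$ be a nonempty family of $r$-subsets of $E$, with $r\geq2$. A \emph{nested cover} of $\cB$ is a finite list of triples $(S_j,d_j,w_j)$, where the sets $S_j\subseteq E$ are pairwise nested or disjoint, the $d_j$ are integers with $0<d_j<r$, and the weights $w_j\geq0$ satisfy
\[
\sum_{j\colon|B\cap S_j|=d_j}w_j\ \geq\ 1\qquad\text{for all }B\in\cB.
\]
Let $\tau(\cB)$ be the least total weight $\sum w_j$ of a nested cover. It is the minimum of finitely many linear programs.

\begin{thm}\label{thm:main}
Let $W\subseteq\CC^E$ be a configuration of rank at least two, with matroid $\M$. Then
\[
\ma(\psi_W)=\min\{3/2,\ \tau(\cB_\M)\}.
\]
\end{thm}

In particular, the minimal exponent does not depend on the realization of $\M$. The theorem solves the problem above for all regular matroids, whose basis polynomials are configuration polynomials. For an arbitrary polynomial with monomial support $\cB_\M$, the right-hand side is still a lower bound (Corollary~\ref{cor:lower}). The values taken by connected configurations of rank at least two are exactly the rational numbers in $(1,3/2]$ (Example~\ref{ex:uniform}). We make no claim about the remaining roots of $b(s)$.

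\smallskip

The lower bound in Theorem~\ref{thm:main} comes from a result on all square-free polynomials. Starting from the weight zero on all variables, repeat the following step. Choose a set $S\subseteq E$ that contains or avoids each set chosen before, choose a square-free polynomial $P$ in the variables of $S$, and raise the weight of $P$. Weights add on products in disjoint variables. We call the resulting filtration $\nu$ a \emph{nested weighting} (Definition~\ref{def:nested}). Its \emph{cost} $A(\nu)$ is the sum of the increments, and its \emph{height} is the largest weight assigned to one of the $P$. It is \emph{centered} at a point where all the $P$ vanish.

\begin{thm}\label{thm:squarefree}
Let $f$ be a nonzero square-free polynomial and $p$ a zero of $f$. Then
\[
\min\{3/2,\ \ma_p(f)\}=\min\Bigl\{3/2,\ \inf_\nu\frac{A(\nu)}{\nu(f)}\Bigr\},
\]
where $\nu$ runs through the nested weightings centered at $p$ whose height is less than $\nu(f)$. The statement fails if $3/2$ is replaced by any larger constant.
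\end{thm}

No nondegeneracy is assumed here. If only polynomials in one variable are raised, the quotients $A(\nu)/\nu(f)$ are of the kind that define Derksen's $G$-stable rank of a tensor~\cite{Der20}. Relations between such weights, stability and minimal exponents of projective hypersurfaces are due to Park~\cite{Par25}. Weights on the variables alone do not suffice for our purposes (Example~\ref{ex:K2k}).

Theorem~\ref{thm:squarefree} also makes the theorem on rational singularities quantitative. Declare the monomials to be orthonormal. For $|E|\geq 2$ and a square-free $f$ of norm one, let $\kappa(f)$ be the maximum of $|\langle f,gh\rangle|^2$, where $g$ and $h$ are square-free of norm one in complementary nonempty sets of variables. Thus $1-\kappa(f)$ is the squared distance from $f$ to the multiples of such products.

\begin{cor}\label{cor:distance}
We have $\ma(f)\geq\min\{3/2,\ 1/\kappa(f)\}$.
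\end{cor}

\subsection{Outline}

Section~\ref{sec:defs} collects the facts on minimal exponents that we use, and shows that nested weightings give upper bounds. Section~\ref{sec:lct} is the core of the paper. Starting from a divisorial valuation, we build a nested weighting one variable at a time, by differentiating lattices over a valued field. The constant $3/2$ arises there from the hard Lefschetz property of tensor powers of the standard representation of $\mathfrak{sl}_2$. Section~\ref{sec:squarefree} deduces Theorem~\ref{thm:squarefree} and its corollaries. In Section~\ref{sec:config} we turn an optimal nested cover into a nested weighting for $\psi_W$, using pure spinors. The use of generic skew forms there is inspired by the algebraic approach to matroid parity~\cite{Lov80,GI05}.

\subsection{Assumptions and reference texts}

Varieties are complex, and $E$ is a finite set. A polynomial is \emph{square-free} if it has degree at most one in each variable. We follow \cite{Oxl11} for matroids, \cite{MP20} for minimal exponents, \cite[\S1]{BE21} for norms over valued fields, and \cite{Che54} for spinors.

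\section{Minimal exponents, weightings, and lattices}\label{sec:defs}

For $S\subseteq E$, let $R_S$ be the space of square-free polynomials in the variables $x_i$, $i\in S$. Multiplication identifies $R_S\otimes R_T$ with $R_{S\sqcup T}$.

\subsection{Minimal exponents}

We write $\ma_p(f)$ for the minimal exponent at $p$, which is infinite unless $p$ is a singular point of the hypersurface. Its minimum over $p$ is $\ma(f)$, and for homogeneous $f$ this is attained at the origin. We use the following results.

\begin{enumerate}[(E1)]
\item Adding $y_1z_1+\dots+y_kz_k$, in new variables, raises $\ma_0$ by $k$ \cite[Thm.~0.8]{Sai94}.
\item If $f$ is singular at $0$, and all its monomials have weight at least $m>0$ for weights $u_i\geq0$ on the variables, then $\ma_0(f)\leq\sum u_i/m$. This is \cite[Prop.~2.1]{CDM24} for positive weights, and follows in general by continuity.
\item If the singular locus has a component of codimension $k$ in the ambient space, then $\ma(f)\leq k/2$ \cite[Cor.~1.4]{SY23}.
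\item For regular functions $f_1,\dots,f_k$ on a smooth affine variety and new variables $y_j$, the minimal exponent of $\sum y_jf_j$ is the log canonical threshold of the ideal $(f_1,\dots,f_k)$ \cite[Cor.~1.2]{Mus22}.
\item Let $D$ be a reduced divisor on a smooth projective $n$-fold $X$, with $(X,D)$ log canonical, and let $0<\beta<1$ be rational. The zero set of the Hodge ideal $I_1(\beta D)$ is $\{q\mid\ma_q(D)<1+\beta\}$ \cite[Cor.~C]{MP20}. If $\mathcal A$ is a line bundle such that $\mathcal A$ and $\mathcal A-\beta D$ are ample and $H^1(X,\Omega_X^{n-1}\otimes\mathcal A)=0$, then $H^1(X,\omega_X\otimes\mathcal A(D)\otimes I_1(\beta D))=0$ \cite[\S4]{Che20}.
\end{enumerate}

A nonzero $f\in R_E$ is a section of $\cO(1,\dots,1)$ on $X=(\PP^1)^E$. Let $D$ be its divisor, and put $Z_c\coloneqq\{q\in X\mid\ma_q(D)<c\}$. The pair $(X,D)$ is log canonical by \cite[Lem.~3.3]{BMW24}.

\begin{lem}\label{lem:connected}
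For rational $1<c<2$, the intersection of $Z_c$ with any fibre of a projection $\pi\colon X\to(\PP^1)^{E\setminus\{i\}}$ is empty or connected.
\end{lem}

\begin{proof}
Let $I=I_1((c-1)D)$ and $\mathcal A=\cO(D)\otimes\pi^*\cO(a,\dots,a)$ with $a\geq0$. The hypotheses of (E5) hold, and $\omega_X=\cO(-2D)$. Hence $H^1(X,I\otimes\pi^*\cO(a,\dots,a))=0$. Taking $a\gg0$ gives $R^1\pi_*I=0$, so $\pi_*\cO_X\to\pi_*(\cO_X/I)$ is surjective. The claim follows by Stein factorization.
\end{proof}

\subsection{Nested weightings}

An \emph{order function} on a finite-dimensional vector space is given by a basis $(b_j)$, called \emph{adapted}, and real numbers $\nu(b_j)\geq0$, through the rule $\nu(\sum c_jb_j)=\min\{\nu(b_j)\mid c_j\neq0\}$. Put $\tr\nu=\sum\nu(b_j)$. Any two order functions have a common adapted basis. Tensor products are formed by adding the values on products of adapted bases.

A \emph{tree on $E$} is a finite rooted tree with leaf set $E$. The root does not count as a leaf, and a vertex may have just one child. We write $S_N$ for the set of leaves at or below a vertex $N$.

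\begin{dfn}\label{def:nested}
A \emph{nested weighting} $\nu$ consists of a tree on $E$ and an order function $\nu_N$ on $R_{S_N}$ for each vertex $N$. At a leaf, all finite values are zero. At any other vertex we require $\nu_N\geq\nu_N^-$, where $\nu_N^-$ is the tensor product of the order functions of the children. We write $\nu(f)$ for the value at the root.

The \emph{cost} is $A(\nu)=\sum_N(\tr\nu_N-\tr\nu_N^-)$. The \emph{height} is the least $h\geq0$ such that $\{\nu_N\geq b\}=\{\nu_N^-\geq b\}$ for all $N$ and all $b>h$. We say that $\nu$ is \emph{centered} at $p\in\CC^E$ if $\nu_N(g)>0$ implies $g(p)=0$.
\end{dfn}

Using common adapted bases, we may insert and remove vertices so as to reach a \emph{normal form}. In it, $\nu_N=\nu_N^-$ at the root. At every other inner vertex, called a \emph{node}, $\nu_N$ arises from $\nu_N^-$ by raising the value of one element $P_N$ of an adapted basis by some $w_N>0$, to a new value $a_N$. The cost is then $\sum w_N$, and the height is $\max a_N$.

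A \emph{standard product} is an expression $\prod_{i\in T}x_i\prod_{N\in I}P_N$ in which $T$ and the sets $S_N$, $N\in I$, are pairwise disjoint. Its \emph{order} is $\sum_{N\in I}a_N$. The space $\{\nu_N\geq b\}$ is spanned by the standard products of order at least $b$ formed from the leaves and nodes at or below $N$. Conversely, this rule produces a nested weighting from any tree, any nonzero $P_N\in R_{S_N}$ and any $a_N\geq0$. Its cost is $\sum\max\{0,a_N-\nu_N^-(P_N)\}$.

\begin{prp}\label{prop:upper}
Let $\nu$ be in normal form and centered at $0$. Suppose that $f\neq0$ is a linear combination of standard products of order at least $m>0$, none of which is a single factor $P_N$. Then $\ma_0(f)\leq A(\nu)/m$. The hypothesis holds in particular if $\nu(f)\geq m$ and the height is less than $m$.
\end{prp}

\begin{proof}
Suppose that there are $k$ nodes, and introduce variables $y_N,z_N$ for each. Expanding in standard products, write $f=F(x,P)$ and $P_N=F_N(x,P)$. Here $F_N(x,y)$ involves only nodes strictly below $N$, and its terms have order at least $a_N-w_N$. Put
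\[
G=F(x,y)+\sum_Nz_N\bigl(y_N-F_N(x,y)\bigr).
\]
Since $F_N(0,0)=P_N(0)=0$, and $F$ has no term of degree less than two, $G$ is singular at the origin. The functions $y'_N=y_N-F_N(x,y)$ can replace the $y_N$ as coordinates, and $G=f(x)+\sum(z_N+U_N)y'_N$ for polynomials $U_N(x,y)$. These vanish at the origin because $G$ is singular there. By (E1), $\ma_0(G)=\ma_0(f)+k$.

Give $x_i$ the weight $0$, give $y_N$ the weight $\min\{a_N,m\}$, and give $z_N$ the weight $m-\min\{a_N-w_N,m\}$. Every term of $G$ has weight at least $m$, and the weights sum to at most $km+A(\nu)$. Now apply (E2).
\end{proof}

The \emph{type} of $\nu$ consists of its tree and, for each $N$, the multiset of values of $\nu_N$ on an adapted basis. It determines the cost and the height. We call $\nu$ \emph{graded} if all spaces $\{\nu_N\geq b\}$ are graded by degree. In that case there is a normal form with homogeneous $P_N$.

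\begin{lem}\label{lem:closed}
Fix a type, a finite set $\cF\subseteq R_E$ and a number $m$. Consider the points $p$ at which some $\nu$ of this type, with $\nu(f)\geq m$ for all $f\in\cF$, is centered.
\begin{enumerate}[(a)]
\item These points form a Zariski closed set, defined over the field generated by the coefficients of $\cF$. The same equations describe it over every algebraically closed extension of $\CC$.
\item If this set contains $0$ and $\cF$ consists of homogeneous polynomials, then $\nu$ can be chosen graded for $p=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs $(p,\nu)$ form a closed subvariety of the product of $\CC^E$ with flag varieties, and the projection to $\CC^E$ is proper. In case (b), scaling the variables gives an action of $\CC^\times$ on the projective fibre over $0$. This action has a fixed point.
\end{proof}

\subsection{Lattice systems}

For a field $k\supseteq\CC$, let $K=k((t^\RR))$ be the field of Hahn series, with valuation ring $\cO$ and maximal ideal $\fm$. A \emph{lattice} in a finite-dimensional $K$-vector space is the $\cO$-span of a basis. As $K$ is spherically complete with value group $\RR$, the lattices are exactly the closed unit balls of norms. Any two lattices have bases $(b_j)$ and $(t^{a_j}b_j)$. If all $a_j\geq0$, we call $\sum a_j$ the \emph{length} of their quotient. We write $\ol\Lambda=\Lambda/\fm\Lambda$, and call $G\in\Lambda$ \emph{primitive} if its image $\ol G$ is nonzero.

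\begin{dfn}
A \emph{lattice system} $\Lambda$ consists of a tree on $E$ and lattices $\Lambda_N\subseteq K\otimes R_{S_N}$. At a leaf $i$, the lattice is $\cO+\cO x_i$. At any other vertex, $\Lambda_N$ contains the tensor product $\Lambda_N^-$ of the lattices of the children. The \emph{cost} $A(\Lambda)$ is the sum of the lengths of the $\Lambda_N/\Lambda_N^-$.

For a finite set $\cF\subseteq K\otimes R_E$, let $\ord_\Lambda\cF$ be the largest $m$ such that $t^{-m}\cF$ lies in the lattice at the root. The system is \emph{integral} at $\gamma\in\cO^E$ if all elements of all $\Lambda_N$ take values in $\cO$ at $\gamma$.
\end{dfn}

Lattice systems have normal forms as before. At the root $\Lambda_N=\Lambda_N^-$, and at each node
\[
\Lambda_N=\Lambda_N^-+\cO Q_N,\qquad P_N\coloneqq t^{w_N}Q_N\text{ primitive in }\Lambda_N^-,\qquad w_N>0.
\]
Any generator of the cyclic module $\Lambda_N/\Lambda_N^-$ can serve as $Q_N$.

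\begin{lem}\label{lem:descent}
A lattice system $\Lambda$ induces a nested weighting $\nu$ over $k$, with the same tree and the same cost at each vertex, such that $\nu(f)\geq\ord_\Lambda\{f\}$ for $f\in R_E$. If $\Lambda$ is integral at $\gamma$, then $\nu$ is centered at $\ol\gamma\in k^E$.
\end{lem}

\begin{proof}
Let $\{\nu_N\geq b\}$ be the image of $t^b\Lambda_N\cap(\cO\otimes R_{S_N})$ in $k\otimes R_{S_N}$. This construction respects inclusions. If $(b_j)$ is a basis of $\cO\otimes R_{S_N}$ and $(t^{-a_j}b_j)$ is one of $\Lambda_N$, then $(\ol b_j)$ is adapted to $\nu_N$, with values $a_j$. So the construction also respects tensor products, and turns lengths into traces. The remaining claims are immediate.
\end{proof}

\section{Log canonical thresholds}\label{sec:lct}

In this section we fix $0<c<3/2$ and prove the following.

\begin{thm}\label{thm:lct}
Let $\cF\subseteq R_E$ be a finite set that generates a nonzero ideal $\mathfrak a$ with $\lct_p(\mathfrak a)<c$. Then there is a nested weighting $\nu$, centered at $p$, with $A(\nu)<c\,\nu(f)$ for all $f\in\cF$.
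\end{thm}

\subsection{Tight systems}

Fix a finite set $\cF$ of square-free polynomials over $K$, not all zero, and put
\[
\Theta(\Lambda)\coloneqq A(\Lambda)-c\ord_\Lambda\cF.
\]
A \emph{subsystem} of $\Lambda$ is a system on the same tree whose lattices are contained in those of $\Lambda$. We call $\Lambda$ \emph{tight} if no subsystem has smaller $\Theta$. Inserting or removing vertices to reach a normal form preserves tightness.

\begin{lem}\label{lem:tight}
Every system $\Lambda$ has a tight subsystem $\Lambda'$ with $\Theta(\Lambda')\leq\Theta(\Lambda)$.
\end{lem}

\begin{proof}
Order the subsystems by requiring both inclusion and inequality of $\Theta$. The intersection of a chain is a lattice system, since all its members contain the standard lattices $\cO\otimes R_{S_N}$. The lengths over these standard lattices converge along the chain. So for each $\eps>0$, multiplication by $t^\eps$ sends all sufficiently small members into the intersection. Hence $\Theta$ of the intersection is the limit of $\Theta$ along the chain, and Zorn's lemma applies.
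\end{proof}

Let $\Lambda$ be in normal form. For a node $N$, the map $\ol{\Lambda_N^-}\to\ol{\Lambda_N}$ has kernel $k\ol{P_N}$. Its image is the kernel of a nonzero functional $\pi_N$.

Suppose that the node children of a vertex $N$ carry weights $u_j\geq0$, with sum $|u|$. For $G\in\ol{\Lambda_N^-}$, let $\deg_uG$ be the maximum of $\sum_{j\in I}u_j$ over the sets $I$ such that the contraction of $G$ with $\bigotimes_{j\in I}\pi_j$ is nonzero. We write $\deg_J$ if $u$ is the indicator function of a set $J$.

Given \emph{rates} $\lambda_N\geq0$ at the nodes, define subsystems $\Lambda(\eps)$ recursively by
\[
\Lambda_N(\eps)=\Lambda_N^-(\eps)+\cO\,t^{\lambda_N\eps}Q_N.
\]
An element $G$ of $\Lambda_N$ has \emph{loss at most $\lambda$} if $t^{\lambda\eps}G\in\Lambda_N(\eps)$ for all small $\eps>0$, and likewise for $\Lambda_N^-$. The following facts hold for small $\eps$.
\begin{enumerate}[(L1)]
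\item Elements of $\fm\Lambda_N$ have loss zero. So the loss depends only on $\ol G$, and the vectors of loss at most $\lambda$ form a subspace of $\ol{\Lambda_N}$. The same holds for $\Lambda_N^-$.
\item If $P_N\in\Lambda_N^-$ has loss at most $\lambda$, then the cost at $N$ is at most $w_N-(\lambda_N-\lambda)\eps$.
\item Suppose that the children of $N$ have rates $u_j$ and all lower nodes have rate zero. Then the cost below $N$ drops by $|u|\eps$, and each $G\in\Lambda_N^-$ has loss at most $\deg_u\ol G$.
\end{enumerate}
For (L3), extend each $P_j$ to a basis of $\Lambda_j^-$, replace $P_j$ by $Q_j$, and expand $G$ in the product basis.

\begin{lem}\label{lem:half}
In a tight system, $\deg_u\ol{P_N}>|u|/2$ for every node $N$ and every $u\neq0$.
\end{lem}

\begin{proof}
Suppose not, and scale so that $|u|=1$. Use the rates $u$ at the children of $N$, rate $1$ at $N$ and at the nodes above it, and rate zero elsewhere. All vectors at and above $N$ have loss at most $1$, while $P_N$ has loss at most $1/2$. So the cost drops by at least $3\eps/2$, and $\ord\cF$ drops by at most $\eps$. As $c<3/2$, this contradicts tightness.
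\end{proof}

\subsection{Derivations}

We need the following form of the hard Lefschetz property.

\begin{lem}\label{lem:lefschetz}
In a tensor product of vector spaces over $k$, suppose that each factor $j\in J$ has a rank one endomorphism $e_j$ with $e_j^2=0$. Let $\pi_j$ be a functional with the same kernel, define $\deg_J$ as above, and put $e_J=\sum_{j\in J}e_j$. Then $e_J$ lowers $\deg_J$ by at least one, and
\[
e_J^iG=0\quad\Longrightarrow\quad\deg_JG\leq(|J|+i-1)/2.
\]
\end{lem}

\begin{proof}
Each factor in $J$ is the sum of a Jordan block $k^2$ and a trivial part. The tensor product is thus a sum of graded modules $(k^2)^{\otimes J'}$ with $J'\subseteq J$. By the representation theory of $\mathfrak{sl}_2$, the map $e_J^i$ is injective in degree $d$ of such a module when $2d\geq|J'|+i$.
\end{proof}

Let $\partial$ be a derivation of $K$ such that
\begin{equation}\label{eq:derivation}
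\partial\cO\subseteq\cO\qquad\text{and}\qquad\partial t^a=0\text{ for all }a\in\RR.
\end{equation}
It acts on polynomials through their coefficients. The \emph{speed} of a lattice $L$ is the least $\ell\geq0$ with $t^\ell\partial L\subseteq L$. If $\ell>0$, then $t^\ell\partial$ induces a nonzero $k$-linear endomorphism of $\ol L$. This endomorphism is nilpotent because $\partial$ preserves the standard lattice. We write $\ell_N$ and $\ell_N^-$ for the speeds of $\Lambda_N$ and $\Lambda_N^-$. Leaves have speed zero, and $\ell_N\leq\ell_N^-+w_N$ at a node.

\begin{lem}\label{lem:speed}
Let $\Lambda$ be tight and in normal form.
\begin{enumerate}[(a)]
\item The speed $\ell_N^-$ is the largest speed of a child of $N$.
\item If $N$ is a node with $\ell_N^->0$, then $\ell_N=\ell_N^-+w_N$.
\item If $N$ is a node with $\ell_N>0$, then the endomorphism $e_N$ of $\ol{\Lambda_N}$ induced by $t^{\ell_N}\partial$ has kernel $\ker\pi_N$ and square zero.
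\end{enumerate}
\end{lem}

\begin{proof}
We argue from the leaves upward. Let $\ell$ be the largest speed of a child of $N$. If $\ell=0$, then (a) is clear. If $\ell>0$, let $J$ be the set of children of speed $\ell$. Then $t^\ell\partial$ induces $e_J\neq0$ on $\ol{\Lambda_N^-}$, which gives (a).

For a node $N$ with $\ell>0$, Lemmas~\ref{lem:half} and~\ref{lem:lefschetz} give $e_J\ol{P_N}\neq0$. By nilpotency, $e_J\ol{P_N}\notin k\ol{P_N}$. So $t^{\ell+w_N}\partial Q_N=t^\ell\partial P_N$ is primitive in $\Lambda_N$, which gives (b).

If $\ell_N>0$, we now know that $\ell_N>\ell_N^-$. Thus the nonzero nilpotent map $e_N$ kills the image of $\Lambda_N^-$, which is the hyperplane $\ker\pi_N$. This gives (c).
\end{proof}

\subsection{Restoring a variable}

The next result is the inductive step.

\begin{prp}\label{prop:restore}
Let $\partial$ satisfy \eqref{eq:derivation}, and let $z\in\cO$ with $\partial z=t^\rho$. Let $\cF\subseteq K\otimes R_{S\sqcup\{i\}}$ be a finite set killed by $\partial$, and suppose that $\cF_z\coloneqq\cF|_{x_i=z}$ has a nonzero element. If $\Lambda$ is a system on $S$ that is integral at $\gamma$, then there is a system $\Lambda'$ on $S\sqcup\{i\}$, integral at $(\gamma,z)$, with
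\[
A(\Lambda')-c\ord_{\Lambda'}\cF\ \leq\ \rho+A(\Lambda)-c\ord_\Lambda\cF_z.
\]
\end{prp}

\begin{proof}
By Lemma~\ref{lem:tight}, we may assume that $\Lambda$ is tight for $\cF_z$ and in normal form. Let $s\geq0$ be the least number such that no vertex has two children of speed greater than $s$. Call a node \emph{fast} if its speed exceeds $s$. By Lemma~\ref{lem:speed}, the fast nodes form a chain, possibly empty, that ends at a child of the root. Put
\[
\delta=t^s\partial,\qquad\xi=(x_i-z)/t^{\rho+s},
\]
so that $\delta\xi=-1$. We will construct a system in the variables $x_S,\xi$, and then show that $s=0$.

\smallskip
\emph{Step 1: Preparing the chain.}
Let $N$ be the lowest fast node, if there is one. Then $\Lambda_N^-$ is $\delta$-stable and $0<\ell_N-s\leq w_N$. The lattice
\[
\Lambda_N^-+\cO\,t^{\ell_N-s}Q_N=\{G\in\Lambda_N\mid t^{w_N-\ell_N+s}G\in\Lambda_N^-\}
\]
is $\delta$-stable, since $t^{\ell_N}\partial Q_N\in\Lambda_N$ and $\delta P_N\in\Lambda_N^-$. Unless it equals $\Lambda_N^-$, insert it as a new node just below $N$. By Lemma~\ref{lem:speed}(b), nothing is inserted if $\ell_N^-=s>0$.

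Now every fast node $N$ has the following properties, where $\sigma=\max\{0,\ell_N^--s\}$:
\begin{equation}\label{eq:fast}
\ell_N-s=\sigma+w_N,\qquad t^\sigma\delta^2\Lambda_N^-\subseteq\Lambda_N^-.
\end{equation}
The first holds by construction and Lemma~\ref{lem:speed}(b). The second holds because $t^\sigma\Lambda_N^-$ lies in a $\delta$-stable sublattice of $\Lambda_N^-$. This in turn follows by induction along the chain, since $t^{w_N}\Lambda_N\subseteq\Lambda_N^-$ and all lattices off the chain are $\delta$-stable.

\smallskip
\emph{Step 2: Adding $\xi$.}
Let $\ev$ denote evaluation at $\xi=0$. For a lattice $L\subseteq K\otimes R_T$ with $T\subseteq S$, put
\[
\wt L\coloneqq\{G\in K\otimes R_{T\sqcup\{i\}}\mid\ev(\delta^jG)\in L\text{ for all }j\geq0\}.
\]
By the Leibniz rule this is the unit ball of a norm, and hence a lattice. It is the largest $\delta$-stable $\cO$-module that $\ev$ maps into $L$. We have $\wt\cO=\cO+\cO\xi$. If $L'$ is $\delta$-stable, then $\wt{L\otimes L'}=\wt L\otimes L'$, as one sees by contracting with the dual of $L'$, which is also $\delta$-stable.

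Attach a leaf $\xi$ to the lowest fast node, or to the root if there is none. Replace $\Lambda_N$ by $\wt{\Lambda_N}$ at the fast nodes and at the root. This gives a lattice system $\Sigma$ in the variables $x_S,\xi$. All of its lattices are $\delta$-stable, and $\Sigma_N^-=\wt{\Lambda_N^-}$ at the fast nodes and the root. As $\delta\cF=0$, we have $\ord_\Sigma\cF=\ord_\Lambda\cF_z$.

We claim that $\ev\colon\Sigma_N/\Sigma_N^-\to\Lambda_N/\Lambda_N^-$ is injective for each fast node $N$. Let $G\in\Sigma_N$ and $g_j=\ev(\delta^jG)\in\Lambda_N$. Since $\delta^jG$ has degree at most one in $\xi$,
\[
\delta^2g_j-2\delta g_{j+1}+g_{j+2}=0.
\]
If $g_j\in\Lambda_N^-$, then \eqref{eq:fast} gives $t^\sigma\delta g_{j+1}\in\Lambda_N$. Writing $g_{j+1}\equiv aQ_N$ modulo $\Lambda_N^-$, we obtain $at^\sigma\delta Q_N\in\Lambda_N$. But $t^{\sigma+w_N}\delta Q_N=t^{\ell_N}\partial Q_N$ is primitive in $\Lambda_N$. Hence $a\in t^{w_N}\cO$, and $g_{j+1}\in\Lambda_N^-$. So $g_0\in\Lambda_N^-$ implies $G\in\Sigma_N^-$, as claimed.

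It follows that $\Theta(\Sigma)\leq\Theta(\Lambda)$. On the other hand, $\ev$ maps every subsystem of $\Sigma$ to a subsystem of $\Lambda$ without increasing $\Theta$. Since $\Lambda$ is tight, so is $\Sigma$, and the injections above are bijective. In particular, $\Sigma$ is in normal form.

If $s=0$, we are done. Indeed, regard $\cO+\cO\xi\supseteq\cO+\cO x_i$ as a vertex of cost $\rho$ above the leaf $i$. This turns $\Sigma$ into the required system $\Lambda'$.

\smallskip
\emph{Step 3: Excluding $s>0$.}
Suppose that $s>0$. From now on $P_N$, $Q_N$ and $\pi_N$ refer to $\Sigma$. The operator $\delta$ induces a nilpotent endomorphism $e$ on the reduction of each lattice of $\Sigma$. The kernel and image of $\ol{\Sigma_N^-}\to\ol{\Sigma_N}$ are stable under $e$, so at every node
\begin{equation}\label{eq:kill}
e\ol{P_N}=0,\qquad\pi_N\circ e=0.
\end{equation}

A vertex with two children of speed at least $s$ in $\Lambda$ is fast or is the root. Let $N_1$ be the highest such vertex, and let $N_2,N_3,\dots$ be the vertices above it. Let $J$ be the set of children of $N_1$ of speed exactly $s$. Put
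\[
U\coloneqq e^{-1}(k\ol{P_{N_1}})\subseteq\ol{\Sigma_{N_1}^-},
\]
where $\ol{P_{N_1}}\coloneqq0$ if $N_1$ is the root. By \eqref{eq:kill}, $e^2U=0$. We choose rates $u$ at the children of $N_1$, and a number $\lambda>0$, according to two cases.

\emph{Case 1: $N_1$ has no fast child.} Then $|J|\geq2$, the leaf $\xi$ is a child of $N_1$, and $e=e_{J\cup\{\xi\}}$ in the notation of Lemma~\ref{lem:lefschetz}. If $eU\neq0$, then $N_1$ is a node and $\ol{P_{N_1}}\in eU$. That lemma would give $\deg_J\ol{P_{N_1}}\leq|J|/2$, contrary to Lemma~\ref{lem:half}. So $eU=0$, and on $U$ we have
\[
\deg_J\leq\lfloor(|J|+1)/2\rfloor\leq2|J|/3.
\]
Let $u$ be the indicator function of $J$, and $\lambda=2|J|/3$.

\emph{Case 2: $N_1$ has a fast child $N_0$.} Then $J\neq\varnothing$. Let $\pi$ be contraction with $\pi_{N_0}$. By \eqref{eq:kill}, $\pi e=e_J\pi$, and so $e_J^2\pi U=0$. If $e_J\pi U=0$, put $d=|J|/2$. Otherwise put $d=(|J|+1)/2$, and note that then $\pi\ol{P_{N_1}}\in e_J\pi U$. In either event, Lemma~\ref{lem:lefschetz} gives
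\[
\deg_J\leq d\text{ on }\pi U,\qquad\deg_J\pi\ol{P_{N_1}}\leq|J|-d.
\]
Let $u$ be $d$ at $N_0$ and $1$ on $J$, and let $\lambda=2d$. Then $\deg_u\ol{P_{N_1}}\leq|J|$. If $N_1$ is the root, then $eU=0$ and $\lambda=|J|$.

In both cases, $\deg_u\leq\lambda$ on $U$. Give the nodes among $N_1,N_2,\dots$ the rate $\lambda$, and all nodes not yet mentioned the rate zero. By (L2) and (L3), the cost at and below $N_1$ drops by at least $|J|\eps$ in Case 1, and by at least $(d+|J|)\eps+(\lambda-|J|)\eps$ in Case 2. Both amounts equal $3\lambda\eps/2$.

It remains to control the higher vertices. For each node $N_j$ with $j\geq1$, choose $Q_{N_j}$ with $e\ol{Q_{N_j}}=0$ if this is possible. The kernel of $e$ on $\ol{\Sigma_{N_j}}$ is then contained in the span of $\ol{Q_{N_j}}$ and the image of $e^{-1}(k\ol{P_{N_j}})$. For $j=1$, it follows that this kernel has loss at most $\lambda$.

For $j\geq2$, the operator $e$ vanishes on all children of $N_j$ except $N_{j-1}$. By induction, its kernel on $\ol{\Sigma_{N_j}^-}$ has loss at most $\lambda$. If $N_j$ is a node, then $\pi_{N_{j-1}}$ kills the image of $e$ by \eqref{eq:kill}, but it does not kill $\ol{P_{N_j}}$, by Lemma~\ref{lem:half}. So $e^{-1}(k\ol{P_{N_j}})=\ker e$, and the kernel of $e$ on $\ol{\Sigma_{N_j}}$ has loss at most $\lambda$ as well. Moreover, the cost at $N_j$ does not increase, by \eqref{eq:kill} and (L2).

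Finally $\delta\cF=0$, so $\ord\cF$ drops by at most $\lambda\eps$. The cost drops by at least $3\lambda\eps/2$. This contradicts the tightness of $\Sigma$.
\end{proof}

\subsection{From valuations to weightings}

\begin{proof}[Proof of Theorem~\ref{thm:lct}]
Let $E=\{1,\dots,n\}$. On a log resolution $Y$ of $\mathfrak a$, choose a prime divisor $D$ whose image contains $p$ and whose log discrepancy $A_D$ is less than $cm$, where $m=\ord_D\mathfrak a$. Choose coordinates $y_1,\dots,y_n$ near the generic point of $D$, with $D=\{y_1=0\}$. Then $\widehat\cO_{Y,D}=k_0[[y_1]]$ with $k_0$ finite over $\CC(y_2,\dots,y_n)$.

Put $k=k_0(u)$ for a new variable $u$, and substitute $y_1=ut$. The functions $x_i$ become elements $\gamma_i\in\cO$, and $\ol\gamma$ is a generic point of the image of $D$. The derivations $\partial/\partial u,\partial/\partial y_2,\dots,\partial/\partial y_n$ act coefficientwise on $K$, and the Jacobian determinant of $\gamma$ with respect to them has valuation $A_D$. Gaussian elimination over $\cO$ yields $\cO$-linear combinations $\partial_1,\dots,\partial_n$ with
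\[
\partial_i\gamma_j=0\text{ for }j<i,\qquad\partial_i\gamma_i=t^{\rho_i},\qquad\rho_1+\dots+\rho_n=A_D.
\]
These satisfy \eqref{eq:derivation} and vanish on $\CC$.

Let $\cF_i$ arise from $\cF$ by substituting $x_j=\gamma_j$ for $j\leq i$. For $\cF_n$, the system $\cO$ on the empty set has cost $0$ and order $m$. Since $\partial_i$ kills $\cF_{i-1}$, Proposition~\ref{prop:restore} passes from $\cF_i$ to $\cF_{i-1}$. We arrive at a system $\Lambda$ on $E$, integral at $\gamma$, with
\[
A(\Lambda)-c\ord_\Lambda\cF\leq A_D-cm<0.
\]
Lemma~\ref{lem:descent} turns it into a nested weighting over $k$ centered at $\ol\gamma$. Lemma~\ref{lem:closed}(a) then gives one over $\CC$ centered at $p$.
\end{proof}

\section{Square-free polynomials}\label{sec:squarefree}

\subsection{From pencils to hypersurfaces}

We prove the formula in Theorem~\ref{thm:squarefree}. Its sharpness is shown in Example~\ref{ex:sharp}.

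\begin{proof}[Proof of Theorem~\ref{thm:squarefree}]
One inequality is Proposition~\ref{prop:upper}, after a translation. For the other, let $c$ be rational with $\ma_p(f)<c<3/2$. Note that $c>1$ by log canonicity. We must find $\nu$ centered at $p$ with $A(\nu)<c\,\nu(f)$ and height less than $\nu(f)$.

Let $Y$ be an irreducible component of $Z_c$ through $p$. Choose $q\in Y$ generic over a countable field over which $f$, $p$ and the components of $Z_c$ are defined. By Lemma~\ref{lem:closed}(a), it suffices to find $\nu$ centered at $q$. Now $q$ is a smooth point of $Z_c\neq X$. So for some $i$, the line $L\cong\PP^1$ through $q$ in direction $i$ does not lie in $Z_c$. By Lemma~\ref{lem:connected},
\begin{equation}\label{eq:line}
L\cap Z_c=\{q\}.
\end{equation}

Write $f=x_ig+h$ with $g,h\in R_{E\setminus\{i\}}$, and let $q'$ be the projection of $q$. Where $y_0\neq0$, the function $y_1g+y_0h$ is a unit times the pullback of $f$ under the smooth map given by $x_i=y_1/y_0$. So (E4) gives $\lct_{q'}(g,h)\leq\ma_q(f)<c$. By Theorem~\ref{thm:lct}, there is a nested weighting on $E\setminus\{i\}$, in normal form and centered at $q'$, with $A<cm$ for $m=\min\{\nu(g),\nu(h)\}$.

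Keep the polynomials $P_N$, and let each $a_N$ range between zero and its present value. Choose a minimizer of the continuous function $A-cm$ for which $\sum a_N$ is least, and remove the nodes of cost zero. Then $a_N\leq m$ for all $N$, since replacing each $a_N$ by $\min\{a_N,m\}$ neither raises $A$ nor lowers $m$.

Suppose that $a_N=m$ and that the parent $N'$ of $N$ is a node. Then $\nu_{N'}^-(P_{N'})<m$. Lower the values $a$ by a small $\eps$ at $N$ and at all nodes above it. This leaves $\nu_{N'}^-(P_{N'})$ unchanged, and lowers the order of each standard product by at most $\eps$. So $A$ drops by at least $2\eps$ and $m$ by at most $\eps$, a contradiction. Thus a node with $a_N=m$ is a child of the root. There is at most one such node, because $a_N$ is bounded by the cost at and below $N$, and $A<2m$.

Attach the leaf $i$ to the root. If no node has $a_N=m$, we are done. Otherwise, let $N$ be that node and write $f=P_NH+f_1$. Here $H\in R_{E\setminus S_N}$, and $f_1$ is a combination of standard products of order at least $m$ without the factor $P_N$. Lower $a_N$ by a small $\eps$. If $H\neq0$, also insert a node above all other children of the root, with polynomial $H$ and value $\eps$. The new weighting has cost at most $A$ and height less than $m$, and it gives $f$ order at least $m$.

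As a section of $\cO_L(1)$, the polynomial $H$ vanishes at some $\tilde q\in L$. The new weighting is centered at $\tilde q$, where we use the coordinate $1/x_i$ if $\tilde q$ lies at infinity. Proposition~\ref{prop:upper} gives $\tilde q\in Z_c$, and so $\tilde q=q$ by \eqref{eq:line}.
\end{proof}

\subsection{Homogeneous polynomials}

For $B\subseteq E$, write $x^B=\prod_{i\in B}x_i$.

\begin{lem}\label{lem:monomial}
Let $\nu$ be in normal form, with $P_N$ homogeneous of degree $d_N$ for each node. If $x^B$ occurs in $f$, then
\[
\nu(f)\leq\sum_{N\colon|B\cap S_N|=d_N}w_N.
\]
\end{lem}

\begin{proof}
Let $b_N$ be the part of the sum coming from nodes at or below $N$. We claim that the coefficient of $x^{B\cap S_N}$ vanishes on $\{\nu_N>b_N\}$. This is clear at the leaves, and it passes to tensor products. It also passes from $\nu_N^-$ to $\nu_N$, since these graded order functions agree in degrees other than $d_N$ and differ by at most $w_N$ in degree $d_N$.
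\end{proof}

\begin{cor}\label{cor:lower}
Let $f$ be square-free and homogeneous of degree $r\geq2$, with monomial support $\cB$. Then $\ma(f)\geq\min\{3/2,\tau(\cB)\}$.
\end{cor}

\begin{proof}
Suppose that $\ma_0(f)<c<3/2$. Theorem~\ref{thm:squarefree} and Lemma~\ref{lem:closed}(b) give a number $m$ and a graded weighting centered at $0$, with $\nu(f)\geq m$, height less than $m$, and $A(\nu)<cm$. Take a normal form with $P_N$ homogeneous of degree $d_N$. Then $d_N>0$, as $P_N(0)=0$.

A standard product of degree $r$ that contains a factor $P_N$ with $d_N\geq r$ consists of this factor alone, so its order is less than $m$. Hence the nodes with $d_N\geq r$ can be removed. This keeps $\nu(f)\geq m$ and does not change the remaining $w_N$. By Lemma~\ref{lem:monomial}, the triples $(S_N,d_N,w_N/m)$ now form a nested cover of $\cB$. Thus $\tau(\cB)<c$.
\end{proof}

\subsection{Distance to products}

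\begin{proof}[Proof of Corollary~\ref{cor:distance}]
Let $\nu$ be in normal form, of height less than $\nu(f)$. By Theorem~\ref{thm:squarefree}, it suffices to show that
\begin{equation}\label{eq:kappa}
\nu(f)\leq\kappa(f)A(\nu).
\end{equation}
Removing the nodes with $S_N=E$ does not change $\nu(f)$, so assume that there are none. To an order function associate the Hermitian operator $\int_0^\infty\Pi_b\,db$, where $\Pi_b$ is the orthogonal projection onto the vectors of order at least $b$. Let $T_N$ and $T_N^-$ correspond to $\nu_N$ and $\nu_N^-$. Orthonormal adapted bases show that $T_N^-$ is the sum of the operators of the children. The operator at the root is therefore $T=\sum_N(T_N-T_N^-)\otimes\mathrm{id}$.

Each $T_N-T_N^-$ is positive semidefinite with trace $w_N$. So it contributes at most $w_N\kappa(f)$ to $\langle Tf,f\rangle$. Since $\nu(f)\leq\langle Tf,f\rangle$, this proves \eqref{eq:kappa}.
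\end{proof}

\begin{exa}\label{ex:sharp}
Let $\zeta$ be a primitive cube root of unity, and
\[
\sqrt6\,f=(x_1x_2+x_3x_4)+\zeta(x_1x_3+x_2x_4)+\zeta^2(x_1x_4+x_2x_3).
\]
The Hessian of the right-hand side has eigenvalues $0,2,2\zeta,2\zeta^2$. So $f$ is a quadric of rank three, and $\ma_0(f)=3/2$. For every splitting of the variables into two nonempty sets, the coefficient matrix of $\sqrt6f$ has largest singular value $\sqrt3$. Hence $\kappa(f)=1/2$. By \eqref{eq:kappa}, the infimum in Theorem~\ref{thm:squarefree} is at least $2$, so the constant $3/2$ cannot be raised.
\end{exa}

\section{Configurations}\label{sec:config}

It remains to produce a nested weighting for $\psi_W$ from an optimal nested cover. We first construct lattices for the Pl\"ucker vector of $W$, and then take minors. In this section $K=\CC((t^\RR))$.

\subsection{Pure spinors}

The quadratic space $K^S\oplus(K^S)^\star$ acts on $\ext K^S$ by exterior and interior multiplication. Let $\Gamma_S$ be the Clifford group, generated by the scalars and the anisotropic vectors. Its elements preserve or reverse parity, and it is closed under transposition. It contains $\ext g$ for $g\in\mathrm{GL}(K^S)$, and multiplication by $\exp\alpha$ for $\alpha\in\ext^2K^S$. The \emph{pure spinors} form the orbit of $1$. They include the nonzero decomposable forms, and those with constant term $1$ are exactly the $\exp\alpha$.

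A \emph{spinor lattice} is a lattice $g\ext\cO^S$ with $g\in\Gamma_S$. Spinor lattices are graded by parity. The product of spinor lattices on disjoint sets is again a spinor lattice.

Let $P$ be a primitive pure spinor in a spinor lattice $\Lambda$. Then there is $g\in\Gamma_S$ with $\Lambda=g\ext\cO^S$ and $P=g(1)$. Indeed, we may assume that $\Lambda=\ext\cO^S$. The operators $v_i+v_i^\star$, for the standard basis $(v_i)$, permute the monomials transitively up to sign. After applying some of them, $P$ is a unit times $\exp\alpha$ with $\alpha$ integral. For $w>0$, we define the spinor lattice
\[
\Lambda[P,w]\coloneqq g\,\ext(t^w\cO^S)=\sum_{j\geq0}t^{jw}H^jP,
\]
where $H$ is the set of vectors in $K^S\oplus(K^S)^\star$ that preserve $\Lambda$. The second expression shows that it does not depend on $g$.

\begin{lem}\label{lem:spinor}
Let $P$ and $P'$ be primitive pure spinors in $\Lambda$.
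\begin{enumerate}[(a)]
\item If $P'$ is congruent to a unit multiple of $P$ modulo $t^{2w}\Lambda$, then $\Lambda[P,w]=\Lambda[P',w]$. This is the case if these two lattices share a primitive vector of $\Lambda$.
\item Suppose that $\Lambda=t^a\ext L$ for a lattice $L\subseteq K^S$, and that $\Lambda[P,w]$ is graded by degree. Then there are an integer $d$ and a basis $(b_j)$ of $L$ such that $\Lambda[P,w]=t^{a+wd}\ext L'$, where
\begin{equation}\label{eq:Lprime}
L'=\sum_{j\leq d}\cO t^{-w}b_j+\sum_{j>d}\cO t^wb_j.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Assume that $\Lambda=\ext\cO^S$ and $P=1$. Then $P'$ is a unit times $\exp(t^{2w}\alpha)$ with $\alpha$ integral, and this element preserves $\ext(t^w\cO^S)$. Now suppose that the two lattices share a primitive vector. Then $P'$ is even, and the even part of that vector is congruent modulo $t^{2w}\Lambda$ to unit multiples of both $P$ and $P'$.

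(b) Assume that $a=0$. The image of $\Lambda[P,w]$ in $\ol\Lambda$ is $\CC\ol P$, so $\ol P$ is homogeneous, say of degree $d$. Order a basis of $L$ so that $\beta=b_1\wedge\dots\wedge b_d$ has a unit coefficient in $P$. Up to a unit, $P=\exp(\alpha_{-2}+\alpha_0+\alpha_2)\beta$. Here $\alpha_l$ has degree $l$ and is an integral quadratic expression in the anticommuting operators $b_j^\star$ for $j\leq d$ and $b_j$ for $j>d$.

The degree $d$ part of $P$ lies in $\Lambda[P,w]$, so it is congruent to a unit multiple of $P$ modulo $t^{2w}\Lambda$. Hence $\alpha_{\pm2}\equiv0$ modulo $t^{2w}$. By (a), we may replace $P$ by the decomposable form $\exp(\alpha_0)\beta$, and then by $\beta$ after changing the basis. Both lattices in the claim now have the basis $t^{w|I\triangle\{1,\dots,d\}|}\bigwedge_{j\in I}b_j$.
\end{proof}

\subsection{Parity conditions}

Suppose that $E$ is partitioned into \emph{blocks}, each equipped with a spinor lattice. Let $\cL$ be a finite list of nonempty proper subsets of $E$ that are unions of blocks and are pairwise nested or disjoint. Give each $S\in\cL$ a parity $\eta_S$ and a weight $w_S>0$. A subset $B\subseteq E$, or the corresponding monomial in $\ext K^E$, is \emph{regular at $S$} if $|B\cap S|\equiv\eta_S$ modulo $2$.

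The product of the block lattices is a direct sum, according to the members of $\cL$ at which the monomials are regular. Multiply each summand by $t^{w_S}$ for every $S$ at which it is irregular. We call the result a \emph{parity lattice}. For $\omega\in\ext K^E$, let $\omega^{S,T}$ be the sum of the terms that are regular at both $S$ and $T$.

\begin{lem}\label{lem:parity}
Let $\omega$ be a pure spinor in a parity lattice $\Pi$. Let $S\in\cL$ be a block, with lattice $\Lambda$. Suppose that $\omega^{S,T}$ is primitive in $\Pi$ for every $T\in\cL$. Then there is a unique lattice of the form $\Lambda[P,w_S]$, with $P$ of parity $\eta_S$, such that $\omega$ lies in the parity lattice obtained by removing $S$ from $\cL$ and replacing $\Lambda$ by $\Lambda[P,w_S]$.
\end{lem}

\begin{proof}
As $\omega$ has a parity, regularity of its terms at a set is equivalent to regularity at the complement, for a suitable parity there. So we may assume that all other members of $\cL$ are disjoint from $S$. With $w=w_S$, we then have
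\[
\Pi=(\Lambda_{\mathrm{reg}}\oplus t^w\Lambda_{\mathrm{irr}})\otimes\Pi'
\]
for a lattice $\Pi'$ on $E\setminus S$, and we must achieve $\omega\in\Lambda[P,w]\otimes\Pi'$. Contracting $\omega$ with a suitable element of the dual of $\Pi'$ gives a primitive vector of $\Lambda$. So uniqueness follows from Lemma~\ref{lem:spinor}(a). We prove existence by induction on the length of $\cL$.

Suppose that $S$ is the only member, so that $\Pi'$ is a spinor lattice. Applying elements of $\Gamma_S$ and $\Gamma_{E\setminus S}$, we may assume that $\Lambda$ and $\Pi'$ are the standard lattices, that regular means even, and that $\omega$ has constant term $1$. Then $\omega=\exp(\alpha_2+\alpha_1+\alpha_0)$, where $\alpha_l$ is an integral $2$-form of degree $l$ in the variables of $S$. The form $\alpha_1$ is irregular at $S$, and hence divisible by $t^w$. We can take $P=\exp\alpha_2$.

Otherwise, let $T$ be minimal among the other members, and merge the blocks within $T$. Applying an element of $\Gamma_T$, and adjusting parities, we may assume that the lattice of $T$ is standard and that regular at $T$ means odd. The condition at $T$ replaces the dual of this lattice by
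\[
D=t^{-w_T}\ext^{\mathrm{even}}\cO^T\oplus\ext^{\mathrm{odd}}\cO^T.
\]
For $\alpha\in\ext^2\cO^T$, consider
\[
D_\alpha=t^{-w_T}\exp(\alpha)\wedge\ext(t^{w_T}\cO^T)\subseteq D.
\]
Its dual is a spinor lattice. Use it as the lattice of the block $T$, and remove $T$ from $\cL$. This gives lattices $\Pi_\alpha\supseteq\Pi$ and $\Pi'_\alpha\supseteq\Pi'$.

The image of $D_\alpha$ in $\ol D$ is spanned by the classes of $t^{-w_T}\exp\alpha$ and of $v\wedge\exp\alpha$ for $v\in\CC^T$. As $\ol\alpha$ ranges over any dense open subset of $\ext^2\CC^T$, these classes span $\ol D$. Hence there is a dense open set $\Omega$ such that, for $\ol\alpha\in\Omega$, all the forms $\omega^{S,T'}$ remain primitive in $\Pi_\alpha$. For these $\alpha$, induction gives a lattice $\Lambda_\alpha=\Lambda[P_\alpha,w]$ with $\omega\in\Lambda_\alpha\otimes\Pi'_\alpha$.

We claim that $\Lambda_\alpha$ is independent of $\alpha$, after shrinking $\Omega$. The part of $\Pi'$ that is regular at $T$ has the form $\ext^{\mathrm{odd}}\cO^T\otimes\Pi''$. Since $\omega^{S,T}$ is primitive, there is $\phi$ in the dual of $\Pi''$ such that the contraction of $\omega$ with $(v\wedge\exp\alpha)\otimes\phi$ is primitive in $\Lambda$ for general $v$ and $\ol\alpha$. Choose a general basis $(u_j)$ of $\CC^T$, and shrink $\Omega$ so that this holds for all $v=u_j$ and $\ol\alpha\in\Omega$.

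The contraction for $v=u_j$ lies in $\Lambda_\alpha$, and it does not change when we add a multiple of $u_j\wedge u_l$ to $\alpha$. By Lemma~\ref{lem:spinor}(a), $\Lambda_\alpha$ is therefore unchanged when one coordinate of $\alpha$ in the basis $(u_j\wedge u_l)$ is altered, as long as $\ol\alpha$ stays in $\Omega$. Any two forms over $\Omega$ can be joined in this way to a third, general one. This proves the claim.

Finally, the $D_\alpha$ generate $D$ by Nakayama's lemma. So $\bigcap_\alpha\Pi'_\alpha=\Pi'$, and $\omega\in\Lambda_\alpha\otimes\Pi'$.
\end{proof}

\subsection{The formula}

Let $W\subseteq\CC^E$ be a configuration of rank $r$, with matroid $\M$ and Pl\"ucker vector $\omega_W\in\ext^r\CC^E$. Let $\mathsf q$ be the bilinear form on $\CC^E$ with diagonal matrix $(x_i)_{i\in E}$. By the Cauchy--Binet formula,
\[
\psi_W=\det(\mathsf q|_W)=(\ext^r\mathsf q)(\omega_W,\omega_W).
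\]

\begin{prp}\label{prop:realize}
Let $\cL$ be a set of nonempty proper subsets of $E$, pairwise nested or disjoint, with parities $\eta_S$ and weights $w_S>0$. For $B\in\cB_\M$, let $\Phi(B)$ be the total weight of the members at which $B$ is irregular, and let $\Phi_0=\max\Phi$. Suppose that for all $S,T\in\cL$, some maximizer of $\Phi$ is regular at both.

Then there are integers $d_S$ and a nested weighting $\nu$ in normal form with
\[
\nu(\psi_W)\geq\sum_{S\in\cL}w_S-\Phi_0
\]
and the following properties. Every $S_N$ belongs to $\cL$. The nodes with $S_N=S$ have total cost at most $w_S$, and their polynomials are homogeneous of degree $d_S$.
\end{prp}

\begin{proof}
Take the singletons as blocks, with their standard lattices. The pure spinor $\omega=t^{\Phi_0}\omega_W$ lies in the resulting parity lattice, and all $\omega^{S,T}$ are primitive there. Treat the members of $\cL$ in order of size. At each step, merge the blocks within $S$ and apply Lemma~\ref{lem:parity}. The new parity lattice is contained in the old one, so the primitivity hypothesis persists.

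Inductively, the block lattices are graded by degree. The action of $\CC^\times$ by degree then preserves them, as well as $\cO\omega$. By uniqueness it preserves the new lattice $\Lambda[P,w_S]$, which is thus graded too. Lemma~\ref{lem:spinor}(b) now yields integers $d_S$ and lattices $L_S\subseteq K^S$. Each $L_S$ arises by \eqref{eq:Lprime}, with $w=w_S$ and $d=d_S$, from the direct sum $L_S^-$ of the lattices attached to the blocks merged into $S$. If $L_E$ denotes the direct sum over the final blocks, then
\begin{equation}\label{eq:plucker}
t^{\Phi_0}\omega_W\in t^{\sum w_Sd_S}\ext^rL_E.
\end{equation}

For a lattice $L\subseteq K^S$, let $\Min(L)$ be the $\cO$-span of all minors, including $1$, of the matrix of $\mathsf q$ in a basis of $L$. By Cauchy--Binet, this is a graded submodule of $K\otimes R_S$ that does not depend on the basis. Also $\Min(L\oplus L')=\Min(L)\otimes\Min(L')$.

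The passage \eqref{eq:Lprime} multiplies the minor with rows $I$ and columns $I'$ by $t^{w(l-2d)}$, where
\[
l=|I\triangle\{1,\dots,d\}|+|I'\triangle\{1,\dots,d\}|.
\]
Since $|I|=|I'|$, the number $l$ is even. It vanishes only for the leading principal $d$-minor. Writing $\Delta_S\in\Min(L_S^-)$ for this minor, we obtain
\begin{equation}\label{eq:minors}
t^{2w_S(d_S-1)}\Min(L_S)\subseteq\Min(L_S^-)+\cO\,t^{-2w_S}\Delta_S.
\end{equation}

Put $m_S=2\sum_{T\subsetneq S}w_T(d_T-1)$. On the tree whose nodes are the members of $\cL$, define a graded lattice system by $\Lambda_S=\Lambda_S^-+\cO\,t^{m_S-2w_S}\Delta_S$. By \eqref{eq:minors} and induction, $t^{m_S}\Min(L_S^-)\subseteq\Lambda_S^-$. So $\Lambda_S/\Lambda_S^-$ has length at most $2w_S$ and is concentrated in degree $d_S$. Likewise, the lattice at the root contains $t^{2\sum w_S(d_S-1)}\Min(L_E)$. Together with \eqref{eq:plucker}, this gives
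\[
\ord_\Lambda\{\psi_W\}\geq2\sum w_S-2\Phi_0.
\]
Apply Lemma~\ref{lem:descent}, which acts on each degree separately, and divide all values by two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau=\tau(\cB_\M)$. Corollary~\ref{cor:lower} gives $\ma(\psi_W)\geq\min\{3/2,\tau\}$. The locus where $\mathsf q|_W$ has corank at least two contains the origin, has codimension at most three, and consists of singular points. So $\ma(\psi_W)\leq3/2$ by (E3). It remains to show that $\ma(\psi_W)\leq\tau$ when $\tau<3/2$.

Take an optimal nested cover with positive weights and distinct pairs $(S_j,d_j)$. By linear programming duality, there is a probability measure $\mu$ on $\cB_\M$ with
\begin{equation}\label{eq:mu}
\mu\bigl(|B\cap S_j|=d_j\bigr)=1/\tau>1/2\qquad\text{for all }j.
\end{equation}
In particular, the $S_j$ are distinct. They are nonempty and proper since $0<d_j<r$. Give $S_j$ the parity of $d_j$.

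Now choose new weights $w_j\geq0$ with $\sum w_j=1$ that minimize the number $\Phi_0$ of Proposition~\ref{prop:realize}. The weights of the cover, divided by $\tau$, show that
\[
\Phi_0\leq1-1/\tau<1/2.
\]
Discard the sets with $w_j=0$. By the minimax theorem, there is a probability measure on the maximizers of $\Phi$ under which each remaining $S_j$ is irregular with probability exactly $\Phi_0$. As $\Phi_0<1/2$, any two of these sets are simultaneously regular for some maximizer.

Proposition~\ref{prop:realize} yields degrees $d'_j$ and a weighting $\nu$ with $A(\nu)\leq1$ and $\nu(\psi_W)\geq1/\tau$. By Lemma~\ref{lem:monomial}, every basis $B$ satisfies
\[
\sum_{j\colon|B\cap S_j|=d'_j}w_j\geq1/\tau.
\]
Average this inequality over $\mu$. By \eqref{eq:mu}, the event $|B\cap S_j|=d'_j$ has probability $1/\tau$ if $d'_j=d_j$, and a smaller probability otherwise. Hence $d'_j=d_j$ for all $j$.

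All the $P_N$ are therefore homogeneous of degree strictly between $0$ and $r$. So $\nu$ is centered at $0$, and no standard product of degree $r$ is a single $P_N$. Proposition~\ref{prop:upper} gives $\ma_0(\psi_W)\leq\tau$.
\end{proof}

\subsection{Examples}

If a probability measure on $\cB$ gives mass at most $\theta$ to every event $|B\cap S|=d$ with $0<d<r$, then $\tau(\cB)\geq1/\theta$. This often suffices to evaluate the formula.

\begin{cor}
A connected configuration of rank at least two on $n$ elements satisfies $\ma(\psi_W)\geq n/(n-1)$.
\end{cor}

\begin{proof}
The base polytope of a connected matroid has dimension $n-1$. Use the uniform measure on $n$ affinely independent bases, and note that $n\geq3$.
\end{proof}

\begin{exa}\label{ex:uniform}
Let $W$ realize the uniform matroid $\mathsf U_{r,n}$, with $2\leq r<n$. The triples $(\{i\},1,1/r)$ show that $\tau\leq n/r$.

Under the uniform measure, let $p_d$ be the probability that $|B\cap S|=d$, and suppose that $p_d>0$ and $0<d<r$. The sets $B$ and $S$ cut $E$ into four cells, of which the two within $B$ are nonempty. If one of the other two is empty, then $B$ contains $S$ or $E\setminus S$, and so $p_d\leq r/n$. Otherwise $p_{d-1}p_{d+1}/p_d^2$ is the product of $a/(a+1)$ over the four cell sizes $a$, which is at least $1/16$. Then $p_{d-1}+p_{d+1}\geq p_d/2$, and so $p_d\leq2/3$. We conclude that every realization has
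\[
\ma(\psi_W)=\min\{3/2,\ n/r\}.
\]
All rational numbers in $(1,3/2]$ occur. The case $r=n-1$, which is the Symanzik polynomial of $n$ parallel edges, shows that the preceding corollary is sharp.
\end{exa}

\begin{exa}\label{ex:K2k}
The graph $K_{2,k}$, with $k\geq3$, consists of $k$ paths of length two. Its Kirchhoff polynomial is
\[
\psi=\sum_{j=1}^kx_jy_j\prod_{l\neq j}(x_l+y_l).
\]
A spanning tree meets exactly $k-1$ of the paths in one edge, so $\tau\leq k/(k-1)$. Consider the uniform measure. If $S$ is a union of paths, each relevant event has probability at most $(k-1)/k$. If $S$ separates the two edges of a path, exchanging them shows that the probability is at most $(k+1)/(2k)\leq(k-1)/k$. Hence
\[
\ma(\psi)=k/(k-1).
\]
The barycenter of the Newton polytope has all coordinates equal to $(k+1)/(2k)$, so weights on the variables give only the bound $2k/(k+1)$ in (E2). That bound tends to $2$, while the minimal exponent tends to $1$.
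\end{exa}

\begin{thebibliography}{BDSW26}

\bibitem[BDSW26]{BDSW26} D.~Bath, G.~Denham, M.~Schulze, U.~Walther, \emph{Tropical resolutions of configuration hypersurfaces}, arXiv:2605.04252.

\bibitem[BMW24]{BMW24} D.~Bath, M.~Musta\c t\u a, U.~Walther, \emph{Singularities of square-free polynomials}, arXiv:2412.11309.

\bibitem[BW24]{BW24} D.~Bath, U.~Walther, \emph{Matroidal polynomials, their singularities, and applications to Feynman diagrams}, arXiv:2404.07885.

\bibitem[BEK06]{BEK06} S.~Bloch, H.~Esnault, D.~Kreimer, \emph{On motives associated to graph polynomials}, Comm. Math. Phys. 267 (2006), 181--225.

\bibitem[BE21]{BE21} S.~Boucksom, D.~Eriksson, \emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. 378 (2021).

\bibitem[Bri03]{Bri03} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003), 13--23.

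\bibitem[Che20]{Che20} B.~Chen, \emph{Vanishing for Hodge ideals of $\mathbb Q$-divisors}, arXiv:2004.05536.

\bibitem[CDM24]{CDM24} Q.~Chen, B.~Dirks, M.~Musta\c t\u a, \emph{The minimal exponent of cones over smooth complete intersection projective varieties}, arXiv:2404.18289.

\bibitem[Che54]{Che54} C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, 1954.

\bibitem[DSW21]{DSW21} G.~Denham, M.~Schulze, U.~Walther, \emph{Matroid connectivity and singularities of configuration hypersurfaces}, Lett. Math. Phys. 111 (2021).

\bibitem[Der20]{Der20} H.~Derksen, \emph{The $G$-stable rank for tensors}, arXiv:2002.08435.

\bibitem[GI05]{GI05} J.~Geelen, S.~Iwata, \emph{Matroid matching via mixed skew-symmetric matrices}, Combinatorica 25 (2005), 187--215.

\bibitem[Lov80]{Lov80} L.~Lov\'asz, \emph{Selecting independent lines from a family of lines in a space}, Acta Sci. Math. (Szeged) 42 (1980), 121--131.

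\bibitem[Mus22]{Mus22} M.~Musta\c t\u a, \emph{Bernstein--Sato polynomials for general ideals vs.\ principal ideals}, Proc. Amer. Math. Soc. 150 (2022); arXiv:1906.03086.

\bibitem[MP20]{MP20} M.~Musta\c t\u a, M.~Popa, \emph{Hodge ideals for $\mathbb Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma 8 (2020); arXiv:1807.01935.

\bibitem[Oxl11]{Oxl11} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem[Par25]{Par25} S.~G.~Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.

\bibitem[Pat10]{Pat10} E.~Patterson, \emph{On the singular structure of graph hypersurfaces}, Commun. Number Theory Phys. 4 (2010), 659--708.

\bibitem[Sai94]{Sai94} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994), 163--184.

\bibitem[SY23]{SY23} C.~Schnell, R.~Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

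\end{thebibliography}

\end{document}
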